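\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\spn}{\operatorname{span}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title[Linearization of weakly continuous maps]{A linearization theorem for weakly continuous maps, and right inverses of surjections onto Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h$ be any map between Banach spaces that is continuous for the weak topologies. We prove that, on a weak neighborhood of each point, $h$ differs by a bounded map from a combination of finitely many bounded linear operators with bounded scalar functions as coefficients. If $h$ takes values in a closed cone, then the operators can be chosen with values in the largest subspace of that cone. There is a weak* version as well. It follows that a surjective operator has a weakly continuous right inverse only if it has a bounded linear one, and that a closed subspace is a weak retract only if it is complemented. No separability or reflexivity is needed. We also determine which surjections from closed cones onto Banach spaces have weakly continuous right inverses, and show that Hahn--Banach extensions from a closed subspace can be chosen weak* continuously precisely when the subspace is complemented.
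\end{abstract}

\subjclass[2020]{Primary: 46B80; Secondary: 46A30, 46B20, 46B40, 47A05, 54C65}

\maketitle

\section{Introduction}

Let $T:Y\to X$ be a surjective operator between Banach spaces, and let $f$ be a weakly continuous function from a topological space into $X$. Is $f=T\circ g$ for some weakly continuous $Y$-valued function $g$? This is so for all $f$ exactly when $T$ has a right inverse, linear or not, that is continuous for the weak topologies. For the norm topologies such a right inverse always exists, by the theorem of Bartle and Graves \cite{BartleGraves}. De Jeu and Messerschmidt, who wanted to decompose continuous functions with values in an ordered Banach space, proved the following version for cones.

\begin{thm}\label{thm:strong}
\textup{(}Strong Open Mapping Theorem \cite[Theorem 1.3]{deJeuMesserschmidt}\textup{)}
Every continuous additive positively homogeneous map $T$ of a closed cone $C$ in a Banach space onto a Banach space $X$ has a norm continuous positively homogeneous right inverse $\gamma:X\to C$ that satisfies $\|\gamma(x)\|\leq K\|x\|$ for some constant $K$.
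\end{thm}

One might expect a similar result for the weak topologies, at least for operators. A surjective operator is weakly open, so the correspondence $x\mapsto T^{-1}(x)$ is lower hemicontinuous for these topologies, and it has closed convex values. Michael's Selection Theorem \cite{Michael}, on which Theorem \ref{thm:strong} rests, needs a metrizable range. But it has substitutes for certain non-metrizable ranges \cite{CorsonLindenstrauss}, and on bounded sets there are many weakly or weak* continuous right inverses of surjections that do not split; see \cite{Zippin,Kalton} and Remark \ref{rem:sharp}.

We show that on the whole space there are none. The reason has nothing to do with surjections. It is a structural property of \emph{all} weakly continuous maps. Here and below, a map is called weakly continuous if it is continuous when its domain and its codomain both carry the weak topology.

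\begin{thm}\label{thm:linearization_intro}
\textup{(}Linearization Theorem\textup{)}
Let $X$ and $Y$ be real Banach spaces, and let $h$ be a weakly continuous map from a weakly open subset $\Omega$ of $X$ into $Y$. Then every point of $\Omega$ has a weak neighborhood $W$ on which
\[
h(x)=\sum_{i=1}^{n}\varphi_i(x)A_ix+k(x),
\]
where the $A_i:X\to Y$ are bounded linear operators, the $\varphi_i:W\to\mathbb R$ are bounded functions, and $\sup_{x\in W}\|k(x)\|<\infty$.
\end{thm}

Since $W$ contains an affine subspace of finite codimension, the boundedness of $k$ is a strong restriction. Note that $h$ is not assumed to be invertible or norm continuous, or to satisfy any growth condition. Theorem \ref{thm:linearization} is a fuller statement, which covers weak* topologies and maps with values in cones. It gives the following answer to our question.

\begin{thm}\label{thm:consequences_intro}
Let $X$ and $Y$ be real or complex Banach spaces.
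\begin{enumerate}
\item A surjective operator $T:Y\to X$ has a weakly continuous right inverse if and only if it has a bounded linear right inverse.
\item A closed subspace of $X$ is the range of a weakly continuous retraction on $X$ if and only if it is complemented.
\item For a closed subspace $E$ of $X$, there is a weak* continuous map $E^*\to X^*$ that assigns an extension to every functional if and only if $E$ is complemented.
\end{enumerate}
\end{thm}

The closest published results that we know of have a metric hypothesis where ours is topological. Godefroy and Kalton \cite{GodefroyKalton} proved that a surjective operator onto a \emph{separable} Banach space with a Lipschitz right inverse has a bounded linear one. This fails without separability \cite{AharoniLindenstrauss}. Lindenstrauss \cite{Lindenstrauss} proved that a \emph{reflexive} subspace that is a uniformly continuous retract is complemented. This fails for general subspaces, since $c_0$ is a Lipschitz retract of $\ell^\infty$. Theorem \ref{thm:consequences_intro} needs neither restriction.

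For the maps $T:C\to X$ in Theorem \ref{thm:strong} the answer is also complete. By Theorem \ref{thm:right_inverses}, a weakly continuous right inverse exists precisely when there is a bounded linear right inverse on a closed subspace of finite codimension in $X$. Its range then lies in $C\cap(-C)$, so the rest of the cone accounts for only finitely many dimensions.

Let us describe where the operators in Theorem \ref{thm:linearization_intro} come from, as there is no derivative to take. For $z\in Y^*$, the function $z\circ h$ is bounded on a weak neighborhood of the given point, determined by a finite dimensional space $E(z)\subseteq X^*$. After discarding a fixed finite dimensional space, we choose $E(z)$ of the least dimension that is possible for generic $z$ in some ball. Now $v\circ h$ is bounded on the neighborhood determined by $E(z)+E(z+v)$, whatever $z$ is. If these neighborhoods were too independent of one another, then their union would be dense in a much larger neighborhood, and this would contradict minimality. It follows that $E(z)$ and $E(z+v)$ agree modulo a finite dimensional space that depends only on $v$. This identifies the spaces $E(z)$ with one another, in a consistent way. A basis that is transported by these identifications turns out to depend affinely on $z$, again modulo a fixed finite dimensional space. The $A_i$ are obtained from the adjoints of the linear parts.

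\medskip

Section \ref{sec:preliminaries} fixes notation and contains lemmas on finite dimensional spaces of operators and on Baire category. In Section \ref{sec:main} we prove the Linearization Theorem and use it to linearize right inverses and factorizations. Section \ref{sec:applications} contains the proof of Theorem \ref{thm:consequences_intro}, a characterization of Hilbert spaces, and the consequences for sums of cones and for spaces of weakly continuous functions.

\section{Preliminaries}\label{sec:preliminaries}

Vector spaces are real, unless stated otherwise. An \emph{operator} is a bounded linear map, and $B_X$ is the closed unit ball of a Banach space $X$. A \emph{cone} is a non-empty set that is closed under addition and under multiplication by non-negative scalars. It need not be proper.

\subsection{Weak topologies}

For a finite dimensional subspace $E\subseteq X^*$ and $\delta>0$, we put
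\[
E_\perp:=\{x\in X:x|_E=0\},\qquad W(E,\delta):=\{x\in X:\|x|_E\|<\delta\},
\]
where $x$ is regarded as a functional on $X^*$. We use three standard facts without further mention. Every weak neighborhood of $x$ contains a set $x+W(E,\delta)$, and hence $x+E_\perp$. Every linear functional on $E$ is of the form $x|_E$ with $x\in X$. An operator of finite rank is bounded on some weak neighborhood of any given point.

The letter $\sigma$ allows us to treat two cases at once. In the \emph{weak case}, $\sigma$ is the weak topology of each of the Banach spaces in a statement. In the \emph{weak* case}, each of these spaces is given as the dual of a Banach space, and $\sigma$ is its weak* topology. A map is \emph{$\sigma$-continuous} if it is continuous for $\sigma$ on both sides. In either case, $\sigma$-open sets are weakly open and the norm is $\sigma$-lower semicontinuous.

\subsection{Finite dimensional spaces of operators}

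The first lemma is a version for cones of a familiar argument on locally linearly dependent operators; see \cite{Amitsur,BresarSemrl}.

\begin{lem}\label{lem:amitsur}
Let $\cB$ be a finite dimensional space of linear maps between two vector spaces, and let $\cK$ be a cone in their domain. Then there exists $u\in\cK$ such that every $B\in\cB$ with $Bu=0$ maps $\cK$ into the finite dimensional space $\cB u$.
\end{lem}

\begin{proof}
Choose $u\in\cK$ with $\dim\cB u$ maximal, and let $B_1u,\dots,B_ru$ be a basis of $\cB u$. Suppose that $Bu=0$ and $Bu'\notin\cB u$ for some $u'\in\cK$. For small $t>0$, the vectors $B_i(u+tu')$ and $Bu'=t^{-1}B(u+tu')$ are then $r+1$ independent elements of $\cB(u+tu')$. This contradicts the choice of $u$.
\end{proof}

\begin{lem}\label{lem:finite_rank}
Let $D$ be a non-empty compact subset of a finite dimensional space of operators from $X$ into $Y$. If $x\mapsto\min_{B\in D}\|Bx\|$ is bounded on a non-empty weakly open subset of $X$, then $D$ contains an operator of finite rank.
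\end{lem}

\begin{proof}
The open set contains some $x+E_\perp$. Let $u\in E_\perp$ be as in Lemma \ref{lem:amitsur} for $\cK=E_\perp$. There are $B_j\in D$ with $\sup_{j\in\mathbb N}\|B_j(x+ju)\|<\infty$. A cluster point $B$ of $(B_j)$ satisfies $Bu=0$. Hence it has finite rank on $E_\perp$, and so on $X$.
\end{proof}

\subsection{Baire category}

A statement holds for \emph{generic} points of an open subset of a separable Banach space if it holds outside a meager set. In this subsection and in the proof of Proposition \ref{prop:core}, balls are open and non-empty. We need the following facts from \cite[8.26, 8.38, 8.41, 14.12, 16.1, 18.1 and 21.6]{Kechris}. Here $Z$ and $Z'$ are separable Banach spaces and $S$ is a standard Borel space.
\begin{enumerate}
\item[(B1)] A non-meager Borel subset of $Z$ is comeager in some ball.
\item[(B2)] (Kuratowski--Ulam) A Borel subset of $Z\times Z'$ is meager if and only if its section over a generic $z\in Z$ is meager.
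\item[(B3)] (Montgomery--Novikov) If $\mathcal R\subseteq S\times Z$ is Borel, then so is the set of all $s$ such that $(s,z)\in\mathcal R$ for generic $z$.
\item[(B4)] (Jankov--von Neumann) If $\mathcal R\subseteq Z\times S$ is Borel and its section over a generic $z$ is non-empty, then there is a Borel map $s:Z\to S$ with $(z,s(z))\in\mathcal R$ for generic $z$.
\item[(B5)] A map between standard Borel spaces with a Borel graph is Borel.
\end{enumerate}
We often apply (B2) after an invertible linear change of variables.

If $X$ is separable, then $X^*$ with its weak* Borel sets is a standard Borel space. We represent finite dimensional subspaces of $X^*$ by finite spanning sequences. Linear independence is a weak* open condition, so the dimension of the span is a Borel function of the sequence. Consequently, membership and inclusion are Borel relations, and the dimensions of sums and intersections are Borel functions.

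\begin{lem}\label{lem:differences}
Let $X$ and $Z$ be separable Banach spaces, let $U\subseteq Z$ be a ball, and let $a:U\to X^*$ be Borel. Let $F(v)\subseteq X^*$ be a finite dimensional subspace that depends in a Borel way on $v\in Z$. Suppose that
\[
a(z')-a(z)\in F(z'-z)\quad\text{for generic }(z,z')\in U\times U.
\]
Then there exist a ball $U'\subseteq U$, an operator $B:Z\to X^*$, and a finite dimensional subspace of $X^*$ that contains $a(z)-Bz$ for generic $z\in U'$.
\end{lem}

\begin{proof}
By (B1) we may shrink $U$ so that $\|a(z)\|\leq c$ for generic $z\in U$. After a translation, $U$ is centered at $0$.

Let $k$ be the least integer for which there are a finite dimensional $R\subseteq X^*$ and a ball $V\subseteq\frac13U$ such that $\dim F(w)/(F(w)\cap R)\leq k$ for generic $w\in V$. It exists by (B1). Fix such $R$ and $V$. If $H\supseteq R$ is finite dimensional, then minimality and (B1) show that $\dim F(w)/(F(w)\cap H)\geq k$, and hence $F(w)\cap H\subseteq R$, for generic $w\in V$. Taking $H=F(v)+R$ and using (B2), we find that $F(v)\cap F(w)\subseteq R$ for generic $(v,w)\in V\times V$.

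For generic $(z,v,w)\in\frac13U\times V\times V$, the second difference
\[
a(z+v+w)-a(z+v)-a(z+w)+a(z)
\]
lies in both $F(v)$ and $F(w)$, so it lies in $R$. Fix a $z$ for which this holds for generic $(v,w)$. Let $\Pi$ be a weak* continuous projection on $X^*$ with kernel $R$, and put $b(v):=\Pi a(z+v)$. Then
\begin{equation}\label{eq:cauchy}
b(v)+b(w)=b(v+w)+b(0)\quad\text{for generic }(v,w)\in V\times V.
\end{equation}

Let $r$ be the radius of $V$, let $\|u\|<r$, and put $V_u:=V\cap(V-u)$. Applying \eqref{eq:cauchy} to $(v+u,w)$ and to $(v,w+u)$ gives
\[
b(v+u)-b(v)=b(w+u)-b(w)\quad\text{for generic }(v,w)\in V_u\times V_u.
\]
Hence, for \emph{every} such $u$, there is a unique $Bu\in X^*$ with $b(v+u)-b(v)=Bu$ for generic $v\in V_u$. We have $\|Bu\|\leq2c\|\Pi\|$. Taking a generic $v$ near the center of $V$ shows that $B(u+u')=Bu+Bu'$ when $\|u\|,\|u'\|<r/2$. Therefore $u\mapsto\lim_j2^jB(2^{-j}u)$ extends $B$ to an additive map on $Z$ that is bounded near $0$, that is, to an operator.

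By (B2) there is a $v\in V$ such that $b(v+u)=b(v)+Bu$ for generic $u$ near $0$. For these $u$, the functional $a(z+v+u)-B(z+v+u)$ lies in the span of $R$ and $b(v)-B(z+v)$.
\end{proof}

\section{Main results}\label{sec:main}

The main work is in Proposition \ref{prop:core}, which produces the operators for maps into a dual space. Lemma \ref{lem:refinement} then allows us to prescribe their ranges and their continuity properties. Together they give the Linearization Theorem (Theorem \ref{thm:linearization}), from which Theorems \ref{thm:right_inverses} and \ref{thm:factorization} follow quickly.

Up to and including Lemma \ref{lem:refinement}, $X$ and $Z$ are Banach spaces, $\Omega\subseteq X$ is a weakly open set containing $0$, and $h:\Omega\to Z^*$ is continuous from the weak to the weak* topology. Thus the functions
\[
f_z(x):=\langle h(x),z\rangle\qquad(z\in Z)
\]
are weakly continuous on $\Omega$ and depend linearly on $z$.

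\begin{defn}
Let $E\subseteq X^*$ be a finite dimensional subspace, and let $m\geq1$ be an integer. We say that $E$ \emph{$m$-controls} $z\in Z$ if $|f_z|\leq m$ on $\Omega\cap W(E,1/m)$, and that $E$ \emph{controls} $z$ if this holds for some $m$. For a finite dimensional $R\subseteq X^*$, we put
\[
d_R(z):=\min\{\dim E/R:E\supseteq R\text{ and }E\text{ controls }z\}.
\]
\end{defn}

If $E$ $m$-controls $z$, then so does every larger finite dimensional space. Since $f_z$ is continuous at $0$, it follows that $d_R(z)$ is finite. If $E$ $m$-controls $z$ and $E'$ $m$-controls $z'$, then $E+E'$ $2m$-controls $z'-z$.

There need not be a smallest controlling subspace, as the function $\min(|x_1^*|,|x_2^*|)$ shows. The following lemma is a substitute. It uses the continuity of $h$ at all points of $\Omega$, including those of very large norm.

\begin{lem}\label{lem:root}
Let $v\in Z$, let $m\geq 1$, and let $R\subseteq X^*$ be finite dimensional. Then there is a finite dimensional $F\supseteq R$ such that
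\[
\dim (E\cap F)/R\geq d_R(v)
\]
for every $E\supseteq R$ that $m$-controls $v$.
\end{lem}

\begin{proof}
Suppose not. For every finite dimensional $F\supseteq R$, choose $E_F\supseteq R$ that $m$-controls $v$ and has $\dim(E_F\cap F)/R<d_R(v)$. Let $\cU$ be an ultrafilter on the directed set of these $F$ that contains all tails. For finite dimensional $H\supseteq R$, put
\[
k(H):=\lim_{F\to\cU}\dim(E_F\cap H)/R.
\]
Then $k(H)<d_R(v)$, so we can fix an $H$ for which $k(H)$ is maximal. Let $G$ be the limit along $\cU$ of the spaces $E_F\cap H$ in the appropriate Grassmannian of $H$. Then $G\supseteq R$ and $\dim G/R<d_R(v)$. We obtain a contradiction by showing that $G$ $m$-controls $v$.

Let $x\in\Omega\cap W(G,1/m)$, and let $V\subseteq\Omega$ be a weak neighborhood of $x$. Choose a finite dimensional $H'\supseteq H$ with $x+H'_\perp\subseteq V$. By the maximality of $k(H)$ and the definition of $G$, there is an $F$ such that
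\[
E_F\cap H'=E_F\cap H\quad\text{and}\quad\|x|_{E_F\cap H}\|<1/m.
\]
Extend $x|_{E_F\cap H}$ to a functional on $E_F$ of norm less than $1/m$. This extension agrees with $x|_{H'}$ on $E_F\cap H'$. The two therefore define a functional on $E_F+H'$, which is given by some $x'\in X$. Then $x'\in V\cap W(E_F,1/m)$, so that $|f_v(x')|\leq m$. Since $V$ was arbitrary and $f_v$ is continuous at $x$, we conclude that $|f_v(x)|\leq m$.
\end{proof}

We can now show that the controlling functionals may be chosen linearly in $z$.

\begin{prop}\label{prop:core}
There exist an integer $N\geq1$, functionals $r_1,\dots,r_N\in X^*$, and operators $B_1,\dots,B_N:Z\to X^*$, all of norm at most $N$, with the following property. If $x\in\Omega$ and $z\in B_Z$ satisfy $|r_i(x)|<1$ and $|(B_iz)(x)|<1$ for all $i$, then $|f_z(x)|\leq N$.
\end{prop}

\begin{proof}
In the first four steps we assume that $X$ and $Z$ are separable.

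\emph{Step 1: controlling subspaces of least dimension.}
For a finite dimensional $R\subseteq X^*$ and integers $k\geq0$ and $m\geq1$, let $\Gamma(R,k,m)$ be the set of all $(z,e_1,\dots,e_k)\in Z\times B_{X^*}^k$ such that
\[
|f_z(x)|\leq m\quad\text{for all }x\in\Omega\cap W(R,1/m)\text{ with }|e_i(x)|<1/m\ (1\leq i\leq k).
\]
Because the inequalities for the $e_i$ are strict, this set is closed when $B_{X^*}$ has the weak* topology. By compactness, its projection into $Z$ is closed. The union over $m$ of these projections is $\{z:d_R(z)\leq k\}$.

Let $n$ be the least integer such that $\{z:d_R(z)\leq n\}$ is non-meager for some $R$. It exists by Baire's Theorem. Fix such an $R$. For some $m$, which we also fix, the projection of $\Gamma(R,n,m)$ contains a ball $U$. We aim to prove the following statement.
\begin{itemize}
\item[($*$)] There are a finite dimensional $R'\subseteq X^*$, operators $B_1,\dots,B_n:Z\to X^*$, and a ball $U'$, such that $R'+\spn\{B_1z,\dots,B_nz\}$ $m$-controls $z$ for generic $z\in U'$.
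\end{itemize}
If $n=0$, then this holds with $R'=R$, so suppose that $n\geq1$.

By (B4) there is a Borel map $e=(e_1,\dots,e_n):U\to B_{X^*}^n$ with $(z,e(z))\in\Gamma(R,n,m)$ for generic $z\in U$. For these $z$, the space
\[
E(z):=R+\spn\{e_1(z),\dots,e_n(z)\}
\]
$m$-controls $z$. Let $F\supseteq R$ be finite dimensional. By the minimality of $n$, we have $d_F(z)\geq n$ for generic $z\in Z$. Since $E(z)+F$ controls $z$, it follows that
\begin{equation}\label{eq:independent}
e_1(z),\dots,e_n(z)\text{ are independent modulo }F,\text{ for generic }z\in U.
\end{equation}

\emph{Step 2: comparing $E(z)$ and $E(z+v)$.}
A generic $v\in Z$ satisfies $d_R(v)\geq n$. For such a $v$, let $F$ be given by Lemma \ref{lem:root}, with $2m$ in place of $m$. For generic $z\in U\cap(U-v)$, the space $E':=E(z)+E(z+v)$ $2m$-controls $v$. Hence
\[
\dim(E'+F)/F=\dim E'/R-\dim(E'\cap F)/R\leq2n-n=n.
\]
Together with \eqref{eq:independent}, this shows that, for generic $z\in U\cap(U-v)$,
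\begin{equation}\label{eq:same_span}
e(z)\text{ and }e(z+v)\text{ are bases of the same subspace of }X^*/F.
\end{equation}
By (B3), the pairs $(v,F)$ with $F\supseteq R$ for which \eqref{eq:same_span} holds for generic $z\in U\cap(U-v)$ form a Borel set. By (B4), we can therefore choose $F=F(v)$ as a Borel function of $v\in Z$, so that it has this property for generic $v$.

Let $\mathcal G$ be the Borel set of pairs $(z,z')\in U^2$ for which $e(z)$ and $e(z')$ are bases of the same subspace of $X^*/F(z'-z)$. It is comeager in $U^2$ by (B2). Regard $e(z)$ as a column. For $(z,z')\in\mathcal G$ there is a unique invertible $n\times n$ matrix $g(z,z')$ with
\begin{equation}\label{eq:transport}
g(z,z')e(z')\equiv e(z)\pmod{F(z'-z)},
\end{equation}
where the congruence is meant coordinatewise. The map $g$ is Borel by (B5).

\emph{Step 3: an affine basis.}
For generic $(z_0,z,z')\in U^3$, the pairs $(z_0,z)$, $(z,z')$ and $(z_0,z')$ are in $\mathcal G$, and the coordinates of $e(z')$ are independent modulo
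\[
F':=F(z-z_0)+F(z'-z)+F(z'-z_0).
\]
To see the latter, fix the differences $z-z_0$ and $z'-z$, which fixes $F'$, and apply \eqref{eq:independent} and (B2). For such a triple, \eqref{eq:transport} gives
\[
g(z_0,z)g(z,z')e(z')\equiv e(z_0)\equiv g(z_0,z')e(z')\pmod{F'},
\]
and hence $g(z_0,z)g(z,z')=g(z_0,z')$.

Fix a $z_0$ for which all of this holds for generic $(z,z')\in U^2$. Put $a(z):=g(z_0,z)e(z)$ if $(z_0,z)\in\mathcal G$, and $a(z):=0$ otherwise. For generic $(z,z')\in U^2$,
\[
a(z')=g(z_0,z)g(z,z')e(z')\equiv g(z_0,z)e(z)=a(z)\pmod{F(z'-z)}.
\]
We apply Lemma \ref{lem:differences} to $a:U\to(X^n)^*$ and the spaces $F(v)^n$. It yields a ball $U'\subseteq U$, operators $B_i:Z\to X^*$, and a finite dimensional $R'\supseteq R$, such that $a_i(z)-B_iz\in R'$ for all $i$ and generic $z\in U'$. Since $g(z_0,z)$ is invertible,
\[
E(z)=R+\spn\{a_1(z),\dots,a_n(z)\}\subseteq R'+\spn\{B_1z,\dots,B_nz\}
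\]
for generic $z\in U'$. This proves ($*$).

\emph{Step 4: uniform constants.}
For an integer $p\geq1$, let $Z_p$ be the set of all $z\in Z$ such that
\[
|f_z(x)|\leq m\quad\text{for all }x\in\Omega\cap W(R',1/p)\text{ with }|(B_iz)(x)|<1/p\ (1\leq i\leq n).
\]
These sets are closed, and their union is non-meager by ($*$). Hence $z_1+\varepsilon B_Z\subseteq Z_p$ for some $p$, $z_1$ and $\varepsilon>0$. Suppose that $z\in B_Z$ and $x\in\Omega\cap W(R',1/p)$ satisfy
\[
|(B_iz_1)(x)|<\frac1{2p}\quad\text{and}\quad\varepsilon|(B_iz)(x)|<\frac1{2p}\qquad(1\leq i\leq n).
\]
Then $|f_{z_1}(x)|\leq m$ and $|f_{z_1+\varepsilon z}(x)|\leq m$, so that $|f_z(x)|\leq2m/\varepsilon$. We take as the $r_i$ a suitably scaled basis of $R'$ together with the $2pB_iz_1$, and we replace $B_i$ with $2p\varepsilon B_i$. Taking $N$ large and padding both lists with zeros proves the separable case.

\emph{Step 5: the general case.}
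Let $\mathcal S$ be the set of pairs $s=(X_s,Z_s)$ of separable closed subspaces of $X$ and $Z$, directed by inclusion. The separable case applies to the map $x\mapsto h(x)|_{Z_s}$ on $\Omega\cap X_s$. Let $N(s)$ be the least $N$ that works for this map. By restriction, $N(s)$ is non-decreasing in $s$. Every countable subset of $\mathcal S$ has an upper bound, so $N:=\sup_sN(s)$ is finite.

For each $s$, choose $r_i^s\in X_s^*$ and $B_i^s:Z_s\to X_s^*$ that work with this $N$. Define $r_i(x):=\lim_sr_i^s(x)$ and $(B_iz)(x):=\lim_s(B_i^sz)(x)$, along an ultrafilter that contains the tails of $\mathcal S$. These are functionals and operators of norm at most $N$. If $x$ and $z$ satisfy the strict inequalities in the statement, then they also satisfy them for $r_i^s$ and $B_i^s$, for some $s$ with $x\in X_s$ and $z\in Z_s$. Hence $|f_z(x)|\leq N$.
\end{proof}

Let $\cA$ be a finite dimensional space of operators from $X$ into $Z^*$, and let $M>0$. For $x\in\Omega$, we put
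\[
\Lambda(x):=\{A\in\cA:\|A\|\leq M\text{ and }\|h(x)-Ax\|\leq M\}.
\]
We say that $(\cA,M)$ \emph{represents} $h$ on $W\subseteq\Omega$ if $\Lambda(x)\neq\emptyset$ for all $x\in W$.

The sets $\Lambda(x)$ are compact and convex. For each $z\in Z$, the function $(x,A)\mapsto\langle h(x)-Ax,z\rangle$ is jointly continuous when $\Omega$ has the weak topology, because $\cA$ is finite dimensional. Hence $\Lambda$ has a closed graph. As its values lie in a fixed compact set, $\Lambda$ is \emph{upper hemicontinuous}: an open set that contains $\Lambda(x)$ also contains $\Lambda(x')$ for all $x'$ in a weak neighborhood of $x$.

\begin{lem}\label{lem:refinement}
Suppose that $(\cA,M)$ represents $h$ on a weakly open set $W\subseteq\Omega$. Let $P\subseteq X^*$ be a subspace, and let $\cK\subseteq Z^{**}$ be a cone. Suppose that, for all $\zeta\in\cK$ and $x\in W$, there is a finite dimensional $Q\subseteq P$ such that $\zeta\circ h$ is bounded from below on $W\cap(x+Q_\perp)$. Let
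\[
\cA':=\{A\in\cA:\{\zeta\circ A:\zeta\in\cK\}\text{ spans a finite dimensional space modulo }P\}.
\]
Then $(\cA',M)$ represents $h$ on $W$.
\end{lem}

\begin{proof}
Clearly $\cA'$ is a subspace of $\cA$. Let $x\in W$ and $\varepsilon>0$, and let $D$ be the closed $\varepsilon$-neighborhood of $\Lambda(x)$ in $\cA$. Since $\Lambda(x)$ is compact, it suffices to show that $D$ meets $\cA'$.

By upper hemicontinuity, there is a finite dimensional $R\subseteq X^*$ such that $x+R_\perp\subseteq W$ and $\Lambda(x')\subseteq D$ for all $x'\in x+R_\perp$. Apply Lemma \ref{lem:amitsur} to the maps $\zeta\mapsto\zeta\circ A+(P+R)$ from $Z^{**}$ into $X^*/(P+R)$, where $A\in\cA$. We obtain $\zeta\in\cK$ such that every $A\in\cA$ with $\zeta\circ A\in P+R$ belongs to $\cA'$. Let $Q$ be as in the hypothesis, for this $\zeta$ and $x$.

Suppose that $D\cap\cA'=\emptyset$. Then the compact convex set $\{\zeta\circ A:A\in D\}$ is disjoint from $Q+R$. Separating the two inside a finite dimensional subspace of $X^*$ gives $u\in(Q+R)_\perp$ with $\zeta(Au)\leq-1$ for all $A\in D$. For $t>0$, choose $A_t\in\Lambda(x+tu)\subseteq D$. Then
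\[
\zeta(h(x+tu))\leq\zeta(A_t(x+tu))+M\|\zeta\|\leq M\|\zeta\|(\|x\|+1)-t.
\]
This contradicts the choice of $Q$.
\end{proof}

Theorem \ref{thm:linearization_intro} is the weak case of the following result, with $C=Y$.

\begin{thm}\label{thm:linearization}
\textup{(}Linearization Theorem, General Version\textup{)}
Let $X$ and $Y$ be Banach spaces, and let $\sigma$ denote their weak topologies or, for dual spaces, their weak* topologies. Let $C\subseteq Y$ be a $\sigma$-closed cone, and put $L:=C\cap(-C)$. Let $\Omega\subseteq X$ be $\sigma$-open, and let $h:\Omega\to C$ be $\sigma$-continuous.

Then, for every $x_0\in\Omega$, there exist a $\sigma$-open neighborhood $W\subseteq\Omega$ of $x_0$, a finite dimensional space $\cA$ of $\sigma$-continuous operators from $X$ into $Y$ with ranges in $L$, and a bounded map $x\mapsto A(x)$ from $W$ into $\cA$, such that:
\begin{enumerate}
\item $\sup_{x\in W}\|h(x)-A(x)x\|<\infty$;
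\item for every $\varepsilon>0$, every non-empty $\sigma$-open subset of $W$ contains a non-empty $\sigma$-open set on which $\|A(x)-A(x')\|\leq\varepsilon$ for all $x$ and $x'$.
\end{enumerate}
\end{thm}

\begin{proof}
A translation of $\Omega$ changes the expression in (1) by a bounded term, so we may assume that $x_0=0$. In the weak case, put $Z:=Y^*$ and regard $Y$ as a subspace of $Z^*$. In the weak* case, let $Z$ be the predual of $Y$, and let $X_*\subseteq X^*$ be the predual of $X$. In both cases $C$ is a norm closed cone in $Z^*$, and $h$ is continuous from the weak topology of $X$ to the weak* topology of $Z^*$.

\emph{A first representation.}
Let $N$, $r_i$ and $B_i$ be as in Proposition \ref{prop:core}, and define $A_i:X\to Z^*$ by $\langle A_ix,z\rangle:=(B_iz)(x)$. Suppose that $x\in\Omega$ and $|r_i(x)|<1$ for all $i$. By homogeneity in $z$,
\[
|\langle h(x),z\rangle|\leq N\max\bigl(\|z\|,|\langle A_1x,z\rangle|,\dots,|\langle A_Nx,z\rangle|\bigr)\qquad(z\in Z).
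\]
Apply the Hahn--Banach Theorem to the subspace $\{(z,(\langle A_ix,z\rangle)_i):z\in Z\}$ of $Z\oplus_\infty\ell^\infty_N$. It gives $k\in Z^*$ and scalars $\varphi_i$ with
\[
h(x)=k+\sum_{i=1}^N\varphi_iA_ix,\qquad\|k\|+\sum_{i=1}^N|\varphi_i|\leq N.
\]
Thus, with $\cA_0:=\spn\{A_1,\dots,A_N\}$, the pair $(\cA_0,N^2)$ represents $h$ on a weakly open neighborhood of $0$.

\emph{Ranges and continuity.}
We apply Lemma \ref{lem:refinement} with $P=\{0\}$ and $\cK=\{\zeta\in Z^{**}:\zeta\geq0\text{ on }C\}$, which is possible since $\zeta\circ h\geq0$ for these $\zeta$. In the weak* case we then apply it a second time, with $P=X_*$ and $\cK=Z$, which is possible since each $f_z$ is weak* continuous. Let $\cA_1\subseteq\cA_0$ be the resulting space. We claim that each $A\in\cA_1$ differs by an operator of finite rank from a $\sigma$-continuous operator with range in $L$.

There is a finite dimensional $R\subseteq X^*$ that contains $\zeta\circ A$ whenever $\zeta\geq0$ on $C$. If $x\in R_\perp$, then all these $\zeta$ vanish at $Ax$, so that $\pm Ax\in C$ by separation. Composing $A$ with a bounded projection onto $R_\perp$, we may therefore assume that its range lies in $L$. This proves the claim in the weak case.

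In the weak* case, there are also $s_1,\dots,s_l\in X^*$, independent modulo $X_*$, such that
\[
z\circ A-\sum_{j=1}^l\eta_j(z)s_j\in X_*\qquad(z\in Z)
\]
for uniquely determined linear functionals $\eta_j$ on $Z$. Since $X_*$ is closed, $\eta_j\in Z^*=Y$. If $z$ annihilates $L$, then $z\circ A=0$, and so $\eta_j(z)=0$. As $L$ is weak* closed, this shows that $\eta_j\in L$. Hence $x\mapsto Ax-\sum_js_j(x)\eta_j$ is weak* continuous and has its range in $L$. The claim is proved.

Modify the elements of a basis of $\cA_1$ in this way. In the span of the new operators, let $\cA$ be a complement of the subspace of operators of finite rank. Every element of $\cA_1$ differs from an element of $\cA$ by an operator of finite rank, and the finitely many differences for our basis are bounded on a weak neighborhood of $0$. Hence, for some $M$, the pair $(\cA,M)$ represents $h$ on a set $W(E,\delta)\subseteq\Omega$. From now on, $\Lambda$ refers to this pair.

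\emph{The neighborhood.}
Since $h$ and the elements of $\cA$ are $\sigma$-continuous, $\Lambda$ has a closed graph and is upper hemicontinuous for the topology $\sigma$ on $\Omega$. In particular, $\{x\in\Omega:\Lambda(x)\neq\emptyset\}$ is relatively $\sigma$-closed, and it contains $W(E,\delta)$. The $\sigma$-closure of $W(E,\delta)$ is a $\sigma$-neighborhood of $0$. This is clear in the weak case. In the weak* case, the Bipolar Theorem shows that this closure is the polar of $\delta^{-1}B_E\cap X_*$, a bounded subset of a finite dimensional subspace of $X_*$. Thus $\Lambda$ has non-empty values on a $\sigma$-open neighborhood $W\subseteq\Omega$ of $0$. Any choice of $A(x)\in\Lambda(x)$ satisfies (1).

\emph{The oscillation.}
For (2) we may assume that $\cA\neq\{0\}$. The unit sphere of $\cA$ contains no operator of finite rank. By Lemma \ref{lem:finite_rank}, every non-empty $\sigma$-open subset of $W$ therefore contains a point $x_1$ with $\|Ax_1\|\geq4M\varepsilon^{-1}\|A\|$ for all $A\in\cA$. If $A,A'\in\Lambda(x_1)$, then $\|(A-A')x_1\|\leq2M$. Hence $\Lambda(x_1)$ has diameter at most $\varepsilon/2$, and (2) follows from upper hemicontinuity at $x_1$.
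\end{proof}

\begin{rem}
\leavevmode
\begin{enumerate}
\item The operator $A(x)$ cannot be taken locally constant. This is shown by the map $x\mapsto x^*(x)x$ on an infinite dimensional space, where $x^*\neq0$.
\item Several ingredients of the proof have antecedents. Closed sets that record a bounded number of controlling functionals, as in Step 1, are a standard tool in the theory of function spaces with the pointwise or the weak topology; see \cite{Okunev,KrupskiMarciszewski}. Lemma \ref{lem:root} is modeled on the $\Delta$-system lemma. Step 3 uses the usual trivialization of a cocycle by fixing a base point, and the second half of the proof of Lemma \ref{lem:differences} is the usual treatment of a Cauchy equation that holds almost everywhere.
\end{enumerate}
\end{rem}

We can now determine when Theorem \ref{thm:strong} has a counterpart for the weak topologies. Even a local right inverse with a bounded error forces linearity, and the constant is preserved up to an arbitrarily small loss.

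\begin{thm}\label{thm:right_inverses}
Let $X$ and $Y$ be Banach spaces, let $C\subseteq Y$ be a closed cone, and let $T:C\to X$ be a norm continuous additive positively homogeneous surjection. Then the following are equivalent:
\begin{enumerate}
\item $T$ has a weakly continuous right inverse;
\item there is a weakly continuous map $\gamma$ from a non-empty weakly open subset of $X$ into $C$ such that $x\mapsto T\gamma(x)-x$ is bounded;
\item there are a closed subspace $X_0\subseteq X$ of finite codimension and an operator $S:X_0\to C\cap(-C)$ with $TS=\id_{X_0}$;
\item $T$ has a right inverse that is weakly continuous, positively homogeneous and Lipschitz.
\end{enumerate}
If the map in \textup{(2)} satisfies $\|\gamma(x)\|\leq K\|x\|$ and $\varepsilon>0$, then $X_0$ and $S$ in \textup{(3)} can be chosen with $\|S\|\leq K+\varepsilon$.
\end{thm}

\begin{proof}
Clearly (4) implies (1), and (1) implies (2).

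Assume (2), let $\varepsilon>0$, and put $L:=C\cap(-C)$. The restriction of $T$ to $L$ is an operator. Moreover, $T$ is bounded on bounded subsets of $C$, since it is positively homogeneous and continuous at $0$. Theorem \ref{thm:linearization} gives a non-empty weakly open set $W$ on which
\[
\gamma(x)=A(x)x+k(x),
\]
where $k$ is bounded and $A(x)$ lies in a compact set $D$, of diameter at most $\varepsilon$, in a finite dimensional space of operators from $X$ into $L$. Since $k(x)\in C+L=C$, we have
\[
TA(x)x-x=(T\gamma(x)-x)-Tk(x),
\]
which is bounded on $W$. By Lemma \ref{lem:finite_rank}, there is an $A\in D$ for which $TA-\id_X$ has finite rank. Fix $x_1\in W$, and choose a closed subspace $X_0\subseteq\ker(TA-\id_X)$ of finite codimension in $X$ with $x_1+X_0\subseteq W$. Then $S:=A|_{X_0}$ is as in (3).

If $\|\gamma(x)\|\leq K\|x\|$, then $\|Ax\|\leq(K+\varepsilon)\|x\|+\sup_W\|k\|$ for $x\in W$. Put $x=x_1+tu$ with $u\in X_0$, divide by $t$, and let $t\to\infty$. This gives $\|Su\|\leq(K+\varepsilon)\|u\|$.

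Finally, assume (3). Write $x=\Pi x+\sum_{j=1}^lx_j^*(x)x_j$, where $\Pi$ is a bounded projection onto $X_0$ and $x_j^*\in X^*$. Choose $c_j^\pm\in C$ with $Tc_j^\pm=\pm x_j$. Then
\[
\gamma(x):=S\Pi x+\sum_{j=1}^l\bigl(x_j^*(x)^+c_j^++x_j^*(x)^-c_j^-\bigr)
\]
is as in (4).
\end{proof}

When the cone is the whole space, the finite dimensional defect can be removed. The next theorem covers both liftings and extensions of operators.

\begin{thm}\label{thm:factorization}
Let $X_1$, $X$, $Y$ and $Y_1$ be Banach spaces, and let $\sigma$ denote their weak topologies or, for dual spaces, their weak* topologies. Let $J:X_1\to X$, $T:Y\to Y_1$ and $S:X_1\to Y_1$ be $\sigma$-continuous operators. If $S=T\circ h\circ J$ for some $\sigma$-continuous map $h:X\to Y$, then $S=TAJ$ for some $\sigma$-continuous operator $A:X\to Y$.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:linearization} to $h$ at $0$. Then $x\mapsto Sx-TA(Jx)Jx$ is bounded on the weakly open set $J^{-1}(W)$, which contains $0$. By Lemma \ref{lem:finite_rank}, there is a $\sigma$-continuous operator $A_0:X\to Y$ such that
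\[
F:=S-TA_0J=T\circ(h-A_0)\circ J
\]
has finite rank. Its range lies in $T(Y)$, so $Fx=\sum_{j=1}^l\eta_j(Fx)Ty_j$ for some $y_j\in Y$ and $\sigma$-continuous linear functionals $\eta_j$ on $Y_1$.

Each function $\eta_j\circ T\circ(h-A_0)$ is $\sigma$-continuous at $0$. Hence they are all bounded on $E_\perp$, for some finite dimensional space $E$ of $\sigma$-continuous functionals on $X$. The linear functional $\eta_j\circ F$ is then bounded, and therefore zero, on the subspace $J^{-1}(E_\perp)$. It follows that $\eta_j\circ F=\xi_j\circ J$ for some $\xi_j\in E$. The operator $Ax:=A_0x+\sum_j\xi_j(x)y_j$ satisfies $S=TAJ$.
\end{proof}

\begin{rem}\label{rem:sharp}
\leavevmode
\begin{enumerate}
\item Theorem \ref{thm:factorization} also holds for complex spaces and complex linear operators. Apply it to the underlying real spaces, and replace $A$ with $x\mapsto\frac12(Ax-iA(ix))$.

\item Weak continuity on bounded sets does not suffice. Choose contractions $T_n:\ell^1_{m_n}\to\ell^2_n$ such that the image of the ball of radius $2$ contains the unit ball. By \cite[Theorem 3.7]{deJeuMesserschmidt}, they have continuous right inverses $\gamma_n$ with $\|\gamma_n(x)\|\leq3\|x\|$. On the $\ell^2$-sums, $\bigoplus\gamma_n$ is a right inverse of $\bigoplus T_n$. It is weakly continuous on bounded sets, because there the weak topology is that of coordinatewise convergence. A bounded linear right inverse would factor the identities of the $\ell^2_n$ through the $\ell^1_{m_n}$ with uniform bounds, which Grothendieck's theorem excludes.

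\item In the same way, the weak* case should be distinguished from Zippin's criterion for the extension of $C(K)$-valued operators. That criterion asks for weak* continuous extensions of the functionals in the dual \emph{ball} of a subspace, and it is satisfied by every closed subspace of $c_0$; see \cite{Zippin,Kalton}.

\item The results do not extend to Fr\'echet spaces. By Borel's theorem, $f\mapsto(f^{(n)}(0))_n$ maps $C^\infty[-1,1]$ onto $\mathbb R^{\mathbb N}$. Michael's Selection Theorem gives a continuous right inverse. It is weakly continuous, since $\mathbb R^{\mathbb N}$ carries its weak topology. There is no continuous linear right inverse, because $C^\infty[-1,1]$ has a continuous norm and $\mathbb R^{\mathbb N}$ has none.
\end{enumerate}
\end{rem}

\section{Applications}\label{sec:applications}

We first deal with operators and subspaces, and then with cones and ordered spaces. The first three corollaries contain Theorem \ref{thm:consequences_intro}. In each of them one implication is trivial, and we prove the other. By Remark \ref{rem:sharp}(1), Corollaries \ref{cor:bartle_graves} to \ref{cor:hilbert} hold over either scalar field.

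\begin{cor}\label{cor:bartle_graves}
A surjective operator $T:Y\to X$ between Banach spaces has a weakly continuous right inverse if and only if it has a bounded linear right inverse. A weak* continuous surjective operator between dual Banach spaces has a weak* continuous right inverse if and only if it has a weak* continuous linear one.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:factorization} with $J=S=\id_X$.
\end{proof}

\begin{cor}\label{cor:retracts}
Let $E$ be a closed subspace of a Banach space $X$. An operator from $E$ into a Banach space $Y$ has a weakly continuous extension to $X$ if and only if it has a bounded linear extension. In particular, $E$ is a retract of $X$ for the weak topology if and only if it is complemented.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:factorization} with $J$ the inclusion and $T=\id_Y$. For the last statement, take the operator to be $\id_E$.
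\end{proof}

\begin{cor}\label{cor:hahn_banach}
Let $E$ be a closed subspace of a Banach space $X$. There is a weak* continuous map $\gamma:E^*\to X^*$ with $\gamma(e^*)|_E=e^*$ for all $e^*\in E^*$ if and only if $E$ is complemented.
\end{cor}

\begin{proof}
By Corollary \ref{cor:bartle_graves}, the restriction map $X^*\to E^*$ has a weak* continuous linear right inverse. This is the adjoint of an operator $X\to E$ that is the identity on $E$.
\end{proof}

For example, $c_0$ is not a weak retract of $\ell^\infty$, although it is a Lipschitz retract. Likewise, the quotient map in \cite{AharoniLindenstrauss} has a Lipschitz right inverse, but no weakly continuous one.

A Banach space in which every closed subspace is complemented is isomorphic to a Hilbert space \cite{LindenstraussTzafriri}. The three corollaries therefore give the following characterization.

\begin{cor}\label{cor:hilbert}
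For a Banach space $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is isomorphic to a Hilbert space;
\item every operator from $X$ onto a Banach space has a weakly continuous right inverse;
\item every closed subspace of $X$ is a retract for the weak topology;
\item for every closed subspace of $X$, extensions of its continuous linear functionals can be chosen weak* continuously.
\end{enumerate}
\end{cor}

We end with the problem for which Theorem \ref{thm:strong} was devised. If a Banach space $X$ is the sum of closed cones $C_1,\dots,C_n$, then every norm continuous $X$-valued function is a sum of norm continuous $C_i$-valued functions \cite{deJeuMesserschmidt}. This strengthens And\^o's theorem \cite{Ando} on bounded decompositions in ordered Banach spaces. For a topological space $\Omega$ and $D\subseteq X$, let $C_w(\Omega,D)$ be the set of functions from $\Omega$ into $D$ that are continuous for the weak topology of $X$.

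\begin{cor}\label{cor:sums}
Let the Banach space $X$ be the sum of closed cones $C_1,\dots,C_n$. Then the following are equivalent:
\begin{enumerate}
\item $C_w(\Omega,X)=\sum_{i=1}^nC_w(\Omega,C_i)$ for every topological space $\Omega$;
\item there are weakly continuous maps $\gamma_i:X\to C_i$ with $\sum_{i=1}^n\gamma_i=\id_X$;
\item there are a closed subspace $X_0\subseteq X$ of finite codimension and operators $S_i:X_0\to C_i\cap(-C_i)$ with $\sum_{i=1}^nS_ix=x$ for all $x\in X_0$.
\end{enumerate}
\end{cor}

\begin{proof}
To see that (1) implies (2), let $\Omega$ be $X$ with its weak topology, and decompose the identity. The converse follows by composition. The equivalence of (2) and (3) is Theorem \ref{thm:right_inverses} for the addition map from $C_1\times\dots\times C_n\subseteq X^n$ onto $X$.
\end{proof}

If $X$ is pre-ordered by a closed generating cone $X^+$, then we can take $C_1=X^+$ and $C_2=-X^+$. Thus $C_w(\Omega,X^+)$ is generating in $C_w(\Omega,X)$ for every $\Omega$ precisely when $X^+\cap(-X^+)$ has finite codimension. For a proper cone, this means that $X$ is finite dimensional.

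\end{document}
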